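\documentclass[11pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{{\mathcal G}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\begin{document}

\title{A Liouville theorem and uniform $L^\infty$ bounds\\ for the Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions of the Cahn--Hilliard equation
$$ u_t=\Delta\bigl(-\eps^2\Delta u+f(u)\bigr) $$
in $\R^n$, or in a smooth bounded domain with no-flux boundary conditions,
satisfy $\|u(\cdot,t)\|_\infty\leq C(1+\|u(\cdot,0)\|_\infty)$
with $C$ independent of $t$ and of $\eps\in(0,1]$.
Here $f$ behaves like $|u|^{p-1}u$ at infinity, $p>1$ and $(n-4)p<n$.
In particular, all polynomial double-well potentials are allowed if $n\leq4$.
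Caffarelli and Muler obtained a bound of this kind for $f$ linear at infinity.
Our proof uses scaling and energy estimates. It also yields a Liouville theorem
for the scaling invariant equation and, in bounded domains, an estimate which
depends on the initial data only through their mean.
\end{abstract}

\section{Introduction}

This paper deals with the Cahn--Hilliard problem
\begin{equation}\label{CH}
\left.\begin{aligned}
 u_t&=\Delta\mu,\quad \mu=-\eps^2\Delta u+f(u) &\quad&\hbox{in }\Omega\times(0,\infty),\\
 u_\nu&=\mu_\nu=0 &&\hbox{on }\partial\Omega\times(0,\infty),\\
 u(\cdot,0)&=u_0\in L^\infty(\Omega),
\end{aligned}\quad\right\}
\end{equation}
where $0<\eps\leq1$, $\nu$ is the outer unit normal, and
\begin{equation}\label{Om}
\hbox{$\Omega=\R^n$ or $\Omega$ is a bounded smooth domain in $\R^n$.}
\end{equation}
The model nonlinearity is $f(u)=u^3-u$.
Problem \eqref{CH} has a gradient structure but no maximum principle, and it is
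an old question whether its solutions are bounded independently of $t$ and $\eps$.
We give a positive answer for a class of nonlinearities which contains the model one if $n\leq5$.

\paragraph{Liouville theorem.}
Large values of $u$ are governed by the scaling invariant equation
\begin{equation}\label{CHp}
 u_t=\Delta\bigl(-\Delta u+|u|^{p-1}u\bigr),
\end{equation}
and we begin with this equation.

\begin{theorem}\label{thm1}
Assume $p>1$ and $(n-4)p<n$. Then every bounded distributional solution of
\eqref{CHp} in $\R^n\times(-\infty,0)$ is constant.
\end{theorem}

The scheme of the proof comes from Quittner's paper \cite{Q1} on positive entire
solutions of $u_t-\Delta u=u^p$ with $(n-2)p<n$
(see \cite{Q2,GOX} for later developments).
There a test function gives a scaling invariant integral bound.
This bound, the boundedness of $u$ and the energy identity for the rescaled
problems force $u$ to be a steady state, and an elliptic Liouville theorem ends the proof.
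We argue in this way in Lemma~\ref{lem-zero}.
That is the only place where the condition $(n-4)p<n$ is needed,
and we do not claim that it is optimal.

The main difficulty is that \eqref{CHp} admits no universal integral bound,
since all constants are solutions. Lemma~\ref{lem-descent} provides a substitute:
if the mean of $|u|^{p+1}$ is small on a cylinder of any size $R\geq2$, then it is
bounded at the unit scale, with no loss depending on $R$.
The reason is that on large scales \eqref{CHp} is close to the porous medium equation.
Hence the mean can reach the value one only if $u$ is close to $\pm1$,
and closeness to a nonzero constant is inherited by smaller scales.
Here we borrow the compactness method of Avellaneda and Lin \cite{AvL},
the excess decay argument of partial regularity theory (cf.~\cite{E}),
and the distinction between degenerate and nondegenerate regimes
of DiBenedetto and Friedman \cite{DF}.

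\paragraph{Uniform bounds.}
Now consider \eqref{CH} with
\begin{equation}\label{f}
 f\in C^1(\R),\qquad \lim_{|u|\to\infty}|u|^{1-p}f'(u)=\ell\in(0,\infty).
\end{equation}
Our main result is the following theorem.

\begin{theorem}\label{thm2}
Assume \eqref{Om}, \eqref{f}, $p>1$ and $(n-4)p<n$.
Then the solution of \eqref{CH} is global and
\begin{equation}\label{main}
 \|u(\cdot,t)\|_\infty\leq C\bigl(1+\|u_0\|_\infty\bigr)\qquad\hbox{for all }t>0,
\end{equation}
where $C=C(f,\Omega)$ does not depend on $\eps\in(0,1]$, $t$ and $u_0$.
\end{theorem}

The case $\Omega=\R^n$ contains periodic boundary conditions and, by reflection,
no-flux conditions in rectangular boxes, with $C$ independent of the size of the box.
No assumption is made on the energy of $u_0$.

For fixed $\eps$ and bounded $\Omega$ the global theory is classical (see \cite{EZ}),
but its $L^\infty$ estimates deteriorate as $\eps\to0$.
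Caffarelli and Muler \cite{CM} proved a bound independent of $\eps$ in $\R^n$
for nonlinearities which are linear outside a bounded interval.
This excludes $f(u)=u^3-u$.
For polynomial nonlinearities in $\R^3$, Zelik and Pennant \cite{ZP} proved global
existence in uniformly local spaces, with bounds that grow polynomially in time.
Bounds uniform in time were obtained in cylinders with Dirichlet conditions \cite{EKZ}
and in the presence of an additional damping term \cite{ZP}.
To our knowledge, Theorem~\ref{thm2} is new even for $f(u)=u^3-u$ and
periodic solutions in two or three dimensions.

The lack of \eqref{main} is a familiar obstacle in numerical analysis.
One either replaces $f$ by a function which is linear at infinity, as in \cite{SY},
or works with $L^\infty$ bounds depending on $\eps$, as in \cite{LQT}.
By Theorem~\ref{thm2}, truncating $f$ at a suitable level independent of $\eps$
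leaves the exact solution unchanged.

\paragraph{Universal estimates.}
If $\Omega$ is bounded or $u_0$ is periodic, then the mean $\bar u$ of $u(\cdot,t)$
is conserved. In these cases no other information on $u_0$ is needed.

\begin{theorem}\label{thm3}
Assume \eqref{f}, $p>1$ and $(n-4)p<n$. Let $\Omega$ be bounded and smooth, or let
$\Omega=\R^n$ and $u_0$ be $1$-periodic in each variable.
Then the solution of \eqref{CH} satisfies
$$ \|u(\cdot,t)\|_\infty\leq C\bigl(1+|\bar u|+t^{-1/(p-1)}\bigr)\qquad\hbox{for all }t>0, $$
where $C=C(f,\Omega)$ does not depend on $\eps\in(0,1]$, $t$ and $u_0$.
\end{theorem}

In particular, for a given mean, the global attractors of \eqref{CH}
lie in a ball of $L^\infty$ which is independent of $\eps$.

\section{Proof of Theorem~\ref{thm1}}

The lemmas of this section will be used again in Section~\ref{sec3},
so we allow a boundary and a perturbation of the nonlinearity.
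We fix $p>1$ and $\Omega$ satisfying \eqref{Om}.
All constants may depend on $n$, $p$ and $\Omega$. Put
$$ \beta:=1/(p-1),\qquad \varphi(s):=|s|^{p-1}s, $$
and let $\G_\delta$ be the set of all $g\in C^1(\R)$ such that
$$ g(0)=0,\qquad |g'(s)-\varphi'(s)|\leq\delta(1+|s|^{p-1})\quad\hbox{for all }s\in\R. $$

The letter $D$ always denotes a domain $\lambda(\Omega-x_0)$ with
$\lambda\geq1$ and $x_0\in\overline\Omega$.
We write $\lambda(D):=\lambda$ if $\Omega$ is bounded and $\lambda(D):=\infty$ if $\Omega=\R^n$. Set
$$ D_r:=D\cap B_r,\qquad Q_r:=D_r\times(-r^2,0),\qquad
 \av{v}{r}:=\frac1{|Q_r|}\iint_{Q_r}v, $$
where $B_r=B_r(0)$. Magnification only flattens the boundary, so the following
standard facts hold with constants independent of $D$.
There are bounded extension operators $H^1(D)\to H^1(\R^n)$.
If $x\in\overline D$ and $0<r\leq2\lambda(D)$, then $|D\cap B_r(x)|\geq r^n/C$ and
\begin{equation}\label{Poin}
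 \min_{c\in\R}\int_{D\cap B_r(x)}|v-c|^2\leq Cr^2\int_{D\cap B_{Cr}(x)}|\nabla v|^2.
\end{equation}
If $v_\nu=0$ on $\partial D$ and $\zeta$ is a cut-off function
(or an exponentially decaying weight), then
\begin{equation}\label{H2}
 \int_D\zeta^2|\nabla^2v|^2\leq C\int_D\zeta^2|\Delta v|^2
 +C\int_D(\zeta^2+|\nabla\zeta|^2)|\nabla v|^2.
\end{equation}

If $\lambda(D^k)\to\infty$, then a subsequence of $\{D^k\}$ converges locally to a
set $D^\infty$, which is $\R^n$ or a half-space whose closure contains $0$.
In the latter case, weak solutions with no-flux conditions on $\partial D^\infty$
can be extended by even reflection from $D^\infty_r$ to $B_r$.
This at most doubles their integral bounds.

We will work with the problems
\begin{equation}\tag{$P_{\eps,h}$}
 w_t=\Delta\mu,\quad \mu=-\eps^2\Delta w+h(w)\quad\hbox{in }D,
 \qquad w_\nu=\mu_\nu=0\quad\hbox{on }\partial D,
\end{equation}
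where $h\in C^1(\R)$. The semigroup generated by the square of the Neumann Laplacian satisfies
\begin{equation}\label{semi}
 \|\nabla^j\Delta^ie^{-t\Delta^2}v\|_\infty\leq Ct^{-(j+2i)/4}\|v\|_\infty,
 \qquad 0<t\leq1,\ \ j\leq1,\ \ i\leq3.
\end{equation}
In $\Omega$ this follows from the Green function estimates of \cite{EI},
and in $D$ it follows by scaling.
By a solution of $(P_{\eps,h})$ in $D\times[t_0,t_1]$ we mean a bounded function satisfying
\begin{equation}\label{Duh}
 w(t)=e^{-\eps^2(t-t_0)\Delta^2}w(t_0)+\int_{t_0}^t\Delta e^{-\eps^2(t-s)\Delta^2}h(w(s))\,ds.
\end{equation}
In $\R^n$ every bounded distributional solution has this property.
By \eqref{semi}, the initial value problem has a unique local solution for data in
$L^\infty$, and it can be continued as long as it stays bounded.
Moreover, if $\eps=1$, then for $t\geq t_0+1$ the solution is Lipschitz in $x$ and
H\"older in $t$, with constants depending only on $\sup(|w|+|h(w)|)$.

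For $t$ away from $t_0$, the linear $L^2$ theory gives $w\in L^2_tH^3_x\cap C_tH^1_x$ and
$\mu\in L^2_tH^1_x$, uniformly locally in $x$. This justifies the computations below.
In particular, let $H'=h$ and $e:=\frac{\eps^2}2|\nabla w|^2+H(w)$.
Testing the equation with $\mu\eta-\eps^2\nabla w\cdot\nabla\eta$ yields
\begin{equation}\label{energy}
 \frac d{dt}\int_De\eta+\int_D|\nabla\mu|^2\eta
 =\int_De\eta_t-\int_D\mu\nabla\mu\cdot\nabla\eta
 +\eps^2\int_D\nabla\mu\cdot\nabla(\nabla w\cdot\nabla\eta).
\end{equation}
Here $\eta$ is a smooth cut-off function or one of the weights
$$ \eta_\rho(x):=\exp\bigl(-\sqrt{1+|x|^2/\rho^2}\bigr),\qquad
 |\nabla\eta_\rho|\leq\rho^{-1}\eta_\rho,\quad |\nabla^2\eta_\rho|\leq C\rho^{-2}\eta_\rho. $$
Finally, if $w$ solves $(P_{\eps,h})$ in $D$, then $w(rx,r^2t)$ solves $(P_{\eps/r,h})$ in $D/r$.

The first lemma turns an integral bound into a bound on the energy and its
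dissipation, uniformly in $\eps$.

\begin{lemma}\label{lem-energy}
Let $K\geq1$, $0<\eps\leq1$ and let $h=H'$ satisfy
\begin{equation}\label{H}
 h'(s)\geq-K,\qquad 1+s^2+|sh(s)|+|h(s)|^{(p+1)/p}\leq KH(s).
\end{equation}
If $w$ solves $(P_{\eps,h})$ in $D\times[-4,0]$ and $\iint_{Q_2}H(w)\leq K$, then
$$ \sup_{-1\leq t\leq0}\int_{D_1}e+\iint_{Q_1}\bigl(\mu^2+|\nabla\mu|^2\bigr)\leq C(K). $$
\end{lemma}

If $h\in\G_\delta$ with $\delta$ small, then $H(s):=1+\int_0^sh$ is comparable to
$1+|s|^{p+1}$, and \eqref{H} holds with $K=K(p)$.

\medskip
{\it Proof.\/}
For $1\leq r\leq3/2$ consider the finite quantity
$$ X(r):=1+\sup_{-r^2\leq t\leq0}\int_{D_r}e+\iint_{Q_r}\bigl(\mu^2+|\nabla\mu|^2\bigr). $$
Fix $1\leq r<R\leq3/2$ and set $d:=(R-r)/4$, $r_j:=r+jd$, $X:=X(R)$.
Let $\zeta_j(x)$ be a standard cut-off function which equals $1$ in $B_{r_j}$ and
vanishes outside $B_{r_{j+1}}$.

Multiplying $-\eps^2\Delta w=\mu-h(w)$ by $w\zeta_3^2$ and using \eqref{H}, we get
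\begin{equation}\label{e1}
 \eps^2\iint_{Q_{r_3}}|\nabla w|^2
 \leq C\iint_{Q_R}\bigl(|\mu w|+|wh(w)|+d^{-2}w^2\bigr)\leq Cd^{-2}X^{1/2}.
\end{equation}

Next we estimate $\mu$. Let $0<\kappa\leq d/C$ with $C$ large, and let $\{x_i\}$ be a
maximal $\kappa$-separated subset of $D_{r_2}$. Set $\chi_i:=(2-|x-x_i|/\kappa)_+$
and $\mu_i:=\int_D\mu\chi_i/\int_D\chi_i$. Integration by parts gives
$$ |\mu_i|\leq C\kappa^{-n-1}\int_{D\cap B_{2\kappa}(x_i)}\bigl(\eps^2|\nabla w|+|h(w)|\bigr). $$
Inequality \eqref{Poin} for $\mu$ in $B_{2\kappa}(x_i)$ remains true with $c=\mu_i$.
The enlarged balls in it lie in $B_{r_3}$ and have bounded overlap. Summing over $i$,
$$ \int_{D_{r_2}}\mu^2\leq C\kappa^2\int_{D_{r_3}}|\nabla\mu|^2
 +C\kappa^{-n-2}\Bigl(\int_{D_{r_3}}\bigl(\eps^2|\nabla w|+|h(w)|\bigr)\Bigr)^2. $$
By \eqref{H}, H\"older's inequality and the bound on $\iint H(w)$,
$$ \int_{-R^2}^0\Bigl(\int_{D_R}|h(w)|\Bigr)^2dt
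 \leq C\int_{-R^2}^0\Bigl(\int_{D_R}H(w)\Bigr)^{1+\frac{p-1}{p+1}}dt
 \leq CX^{\frac{p-1}{p+1}}. $$
With $\gamma:=\max\{\frac12,\frac{p-1}{p+1}\}<1$, these inequalities and \eqref{e1} imply
\begin{equation}\label{e2}
 \iint_{Q_{r_2}}\mu^2\leq C\kappa^2X+C\kappa^{-n-2}d^{-2}X^\gamma.
\end{equation}

Multiplying $-\eps^2\Delta w=\mu-h(w)$ by $-\eps^2\zeta_1^2\Delta w$, we find
$$ \eps^4\int_D|\Delta w|^2\zeta_1^2
 =-\eps^2\int_D\bigl(\mu\zeta_1^2\Delta w+h'(w)|\nabla w|^2\zeta_1^2
 +2h(w)\zeta_1\nabla w\cdot\nabla\zeta_1\bigr). $$
In the last term we substitute $h(w)=\mu+\eps^2\Delta w$.
Then $h'\geq-K$, Young's inequality, \eqref{H2} and \eqref{e1} give
\begin{equation}\label{e3}
 \eps^4\iint_{Q_{r_1}}|\nabla^2w|^2\leq C\iint_{Q_{r_2}}\mu^2+Cd^{-4}X^{1/2}.
\end{equation}

Now use \eqref{energy} with $\eta=\zeta^4$, where $\zeta(x,t)$ equals $1$ in $Q_r$
and vanishes if $|x|\geq r_1$ or $t\leq-r_1^2$.
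Since $d|\nabla\eta|+d^2|\nabla^2\eta|\leq C\eta^{1/2}$ and $|\eta_t|\leq C/d$, we obtain
$$ \begin{aligned}
 X(r)&\leq1+Cd^{-2}\iint_{Q_{r_1}}\bigl(\mu^2+\eps^4|\nabla^2w|^2\bigr)+Cd^{-4}\iint_{Q_{r_1}}e\\
 &\leq Cd^{-2}\kappa^2X+C\kappa^{-n-2}d^{-6}X^\gamma
\end{aligned} $$
by \eqref{e1}--\eqref{e3}. Take for $\kappa$ a small multiple of $d$.
Young's inequality gives $X(r)\leq\frac12X(R)+C(R-r)^{-N}$ with $N=N(n,p)$.
As $r<R$ are arbitrary, the usual iteration \cite[Lemma~6.1]{G} yields $X(1)\leq C$.
\qed

\medskip
When we speak of convergence in Lebesgue spaces or in measure,
functions defined in $D^k$ or $D^\infty$ are extended by zero.

\begin{lemma}\label{lem-compact}
Let $w_k,h_k,\eps_k,D^k$ satisfy the assumptions of Lemma~\ref{lem-energy} with
a common $K$, and let $\eps_k\to0$, $\lambda(D^k)\to\infty$.
Then, along a subsequence, $D^k\to D^\infty$, and $w_k\rightharpoonup w$,
$\mu_k\rightharpoonup\mu$ in $L^2(B_1\times(-1,0))$.
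Here $\nabla\mu\in L^2$ and $w_t=\Delta\mu$ in $D^\infty_1\times(-1,0)$,
with the no-flux condition on $\partial D^\infty$. In addition:

{\rm(i)} $h_k(w_k)\rightharpoonup\mu$ in $L^{(p+1)/p}(B_1\times(-1,0))$ and
$$ \limsup_{k\to\infty}\int_{-1}^0\!\int h_k(w_k)w_k\eta\leq\int_{-1}^0\!\int\mu w\eta
 \qquad\hbox{if }0\leq\eta\in C_c^\infty(B_1). $$

{\rm(ii)} If $h_k\in\G_{\delta_k}$ and $\delta_k\to0$, then $\mu=\varphi(w)$ and
$w_k\to w$ in $L^{p+1}(B_r\times(-1,0))$ for each $r<1$.
\end{lemma}

{\it Proof.\/}
The weak limits exist by Lemma~\ref{lem-energy}, and the identity
$\iint w_k\psi_t=\iint\nabla\mu_k\cdot\nabla\psi$, $\psi\in C_c^\infty(B_1\times(-1,0))$,
passes to the limit. Since $\eps_k\nabla w_k$ is bounded in $L^2$, we have
$$ \iint(\mu_k-h_k(w_k))\psi=\eps_k^2\iint\nabla w_k\cdot\nabla\psi\to0. $$
Together with \eqref{H}, this proves the first part of (i). Similarly,
$$ \iint h_k(w_k)w_k\eta=\iint\mu_kw_k\eta-\eps_k^2\iint|\nabla w_k|^2\eta+O(\eps_k). $$
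The functions $\eta w_k$, extended by zero, are bounded in $L^2$, and their time
derivatives are bounded in $L^2(-1,0;H^{-1}(\R^n))$.
By the Aubin--Lions lemma they converge strongly in the latter space.
Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on the support of $\eta$.
The functions $\zeta\mu_k$ have extensions which are bounded in $L^2(-1,0;H^1(\R^n))$.
Hence $\iint\mu_kw_k\eta\to\iint\mu w\eta$, and (i) follows.

In case (ii), $w_k$ is bounded in $L^{p+1}$ and $h_k(w_k)-\varphi(w_k)\to0$ in $L^{(p+1)/p}$.
So (i) gives
$$ \limsup_{k\to\infty}\iint(\varphi(w_k)-\varphi(w))(w_k-w)\eta\leq0. $$
It remains to use $(\varphi(a)-\varphi(b))(a-b)\geq2^{1-p}|a-b|^{p+1}$.
\qed

\medskip
Next we show that closeness to a nonzero constant persists down to a fixed scale. Set
$$ \Phi(s):=s^2+|s|^{p+1}. $$

\begin{lemma}\label{lem-const}
There exist $\delta_0\in(0,1/2)$ and $C$ with the following property.
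Let $g\in\G_{\delta_0}$, $1/\delta_0\leq r\leq R\leq\delta_0\lambda(D)$, $|c|=1$,
and let $u$ solve $(P_{1,g})$ in $D\times[-R^2,0]$.
If $\av{\Phi(u-c)}R\leq\delta_0$, then
$$ \av{\Phi(u-c)}r\leq C\av{\Phi(u-c)}R. $$
\end{lemma}

{\it Proof.\/}
Fix $C_0\geq1$ such that every solution of $w_t=b\Delta w$ in $B_1\times(-1,0)$ with
$\varphi'(1/2)\leq b\leq\varphi'(2)$ and $\iint w^2\leq8|B_2|$ satisfies
\begin{equation}\label{caloric}
 |w|+|\nabla w|+|w_t|\leq C_0\quad\hbox{in }B_{1/2}\times(-1/4,0].
\end{equation}
Set $\theta:=1/(16C_0)$. We claim that the following holds for some $\delta_1\in(0,1)$.
If $g\in\G_{\delta_1}$, $1/\delta_1\leq r\leq\delta_1\lambda(D)$, $1/2\leq|c|\leq2$,
$0<a\leq\delta_1$, and a solution $u$ satisfies $\av{\Phi(u-c)}r\leq a^2$,
then there is $c'$ with
\begin{equation}\label{step}
 |c'-c|\leq C_0a,\qquad \av{\Phi(u-c')}{\theta r}\leq a^2/4.
\end{equation}

Suppose that $u_k,g_k,r_k,c_k,a_k$ is a counterexample for $\delta_1=1/k$.
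We may assume $c_k\to c_\infty$. The functions
$$ w_k(y,s):=a_k^{-1}\bigl(u_k(r_ky/2,r_k^2s/4)-c_k\bigr) $$
solve $(P_{2/r_k,h_k})$ in domains $D^k$ with $\lambda(D^k)\to\infty$, where
$$ h_k(s)=b_k(s)s,\qquad b_k(s):=\int_0^1g_k'(c_k+\sigma a_ks)\,d\sigma. $$
Since $1/2\leq|c_k|\leq2$, for large $k$ the function $b_k(s)$ is comparable to
$1+|a_ks|^{p-1}$, uniformly in $k$ and $s$.
Also $b_k\to b:=\varphi'(c_\infty)$ locally uniformly.
Thus $sh_k(s)$ and $\int_0^sh_k$ are comparable to
$$ \Phi_k(s):=a_k^{-2}\Phi(a_ks)=s^2+a_k^{p-1}|s|^{p+1}, $$
and \eqref{H} holds for $H_k(s):=1+\int_0^sh_k$ with a common $K$.
As $\av{\Phi_k(w_k)}2\leq1$, Lemma~\ref{lem-compact} applies.

The sequence $w_k$ is bounded in $L^2$, so $h_k(w_k)-bw_k\to0$ in measure.
Being bounded in $L^{(p+1)/p}$, this difference tends to zero in $L^1$.
Hence $\mu=bw$ and, after reflection, $w$ satisfies \eqref{caloric}.
In the same way, $z_k:=\sqrt{b_k(w_k)}\,w_k$ converges to $\sqrt b\,w$ weakly in $L^2$.
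By the inequality in Lemma~\ref{lem-compact}(i), the convergence is strong in
$L^2(B_{1/2}\times(-1,0))$. On this set, therefore, $w_k\to w$ in measure and the
functions $\Phi_k(w_k)\leq Cz_k^2$ are uniformly integrable. Vitali's theorem gives
$$ \av{\Phi_k(w_k-w(0,0))}{2\theta}\to\av{|w-w(0,0)|^2}{2\theta}\leq(4C_0\theta)^2=1/16. $$
So \eqref{step} holds for large $k$ with $c'=c_k+a_kw(0,0)$.
This contradiction proves the claim.

Choose $\delta_0$ with $\sqrt{\delta_0}\leq\min\{\delta_1,1/(4C_0)\}$ and set
$a:=\av{\Phi(u-c)}R^{1/2}$. We may assume $a>0$.
Let $j\geq0$ satisfy $\theta^{j+1}R<r\leq\theta^jR$.
Applying the claim $j$ times, with $a,a/2,a/4,\dots$, we find $c^{(j)}$ such that
$$ |c^{(j)}-c|\leq2C_0a\leq1/2,\qquad \av{\Phi(u-c^{(j)})}{\theta^jR}\leq4^{-j}a^2. $$
Since $|Q_{\theta^jR}|\leq C|Q_r|$, we conclude that $\av{\Phi(u-c)}r\leq Ca^2$.
\qed

\medskip
The following lemma describes the limits on large scales.

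\begin{lemma}\label{lem-PME}
Let $\eps_k,\delta_k\to0$, $g_k\in\G_{\delta_k}$, $\rho_k\to\infty$ and $\rho_k\leq\lambda(D^k)$.
Let $U_k$ solve $(P_{\eps_k,g_k})$ in $D^k\times[-\rho_k^2,0]$, and assume
$\av{|U_k|^{p+1}}\rho\leq A$ for $1\leq\rho\leq\rho_k$, with $A$ independent of $k$.
Then a subsequence converges, in $L^{p+1}$ on bounded sets, to a bounded solution $U$ of
\begin{equation}\label{PME}
 U_t=\Delta\varphi(U)\quad\hbox{in }D^\infty\times(-\infty,0),
\end{equation}
and $\nabla\varphi(U)$ is square integrable on bounded sets.
Moreover, there is $c\in\R$ such that
$$ |c|=\|U\|_\infty\qquad\hbox{and}\qquad \av{|U-c|}\rho\to0\quad\hbox{as }\rho\to\infty. $$
\end{lemma}

{\it Proof.\/}
Apply Lemmas~\ref{lem-energy} and~\ref{lem-compact}(ii) to $U_k(\rho x,\rho^2t)$ for
$\rho=1,2,\dots$ and take a diagonal subsequence.
We obtain a solution $U$ of \eqref{PME} with the no-flux condition.
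The function $m:=\varphi(U)$ satisfies $\nabla m\in L^2(Q_\rho)$ and
$\av{m^2}\rho\leq C(A)$ for all $\rho\geq1$.
After reflection we may assume $D^\infty=\R^n$.

Let $\psi$ be Lipschitz, piecewise $C^1$ and nondecreasing, and let
$\Psi(s):=\int_0^s\psi\circ\varphi$.
The chain rule of \cite[Lemma~1.5]{AL}, whose proof uses only time differences and the
convexity of $\Psi$, gives
\begin{equation}\label{chain}
 \partial_t\Psi(U)=\nabla\cdot(\psi(m)\nabla m)-\psi'(m)|\nabla m|^2
\end{equation}
in the sense of distributions.

Boundedness follows by Moser's iteration. Set $V:=\max\{|m|,1\}$ and let $\gamma\geq1$,
$1/2\leq r<R\leq1$. Take $\psi(m)=m\min\{|m|,M\}^{\gamma-1}$ in \eqref{chain},
test with the square of a cut-off function and let $M\to\infty$.
In the limit $\Psi(U)=|m|^{\gamma+1/p}/(p\gamma+1)$, so that
$$ \mathop{\rm ess\,sup}_{-r^2<t<0}\int_{B_r}V^\gamma
 +\iint_{Q_r}|\nabla V^{(\gamma+1)/2}|^2\leq\frac{C\gamma^2}{(R-r)^2}\iint_{Q_R}V^{\gamma+1}. $$
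With $\chi:=1+2/\max\{n,3\}$, the inequalities of H\"older and Sobolev imply
$$ \iint_{Q_r}V^{\chi\gamma+1}\leq\Bigl(\frac{C\gamma^2}{(R-r)^2}\iint_{Q_R}V^{\gamma+1}\Bigr)^\chi. $$
Iterating with $\gamma=1,\chi,\chi^2,\dots$ we get
$\|V\|_{L^\infty(Q_{1/2})}\leq C\av{V^2}1$.
The same estimate applies to $U(\rho x,\rho^2t)$ for each $\rho\geq1$. Hence $U$ is bounded.

Set $c:=\|U\|_\infty$. We may assume $c>0$ and, changing the sign of $U$ if necessary,
$c=\mathop{\rm ess\,sup}U$.
Let $\psi$ in \eqref{chain} tend to the characteristic function of $(\varphi(c/2),\infty)$.
We see that $Z:=c-\max\{U,c/2\}$ is a nonnegative weak supersolution of
$$ Z_t=\nabla\cdot(a\nabla Z),\qquad a:=\varphi'(\max\{U,c/2\}). $$
This equation is uniformly parabolic. For fixed $\sigma\in(0,1/2)$,
the weak Harnack inequality \cite{M,T} states that
$$ \rho^{-n-2}\int_{-\rho^2}^{-2\sigma\rho^2}\!\!\int_{B_\rho}Z
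 \leq C(\sigma,c)\mathop{\rm ess\,inf}_{B_\rho\times(-\sigma\rho^2,0)}Z. $$
The right-hand side tends to zero as $\rho\to\infty$, because $\mathop{\rm ess\,inf}Z=0$.
Since $Z$ is bounded and $\sigma$ is arbitrary, $\av Z\rho\to0$.
Finally, $0\leq c-U\leq4Z$.
\qed

\medskip
We can now pass from an arbitrarily large scale to the unit scale.
The constants in the next lemma do not depend on $\sup|u|$.

\begin{lemma}\label{lem-descent}
There exist $\delta_*,C_*>0$ with the following property.
Let $g\in\G_{\delta_*}$, $2\leq R\leq\lambda(D)$, and let $u$ solve $(P_{1,g})$ in
$D\times[-R^2,0]$. If $\av{|u|^{p+1}}R\leq\delta_*$, then $\iint_{Q_2}|u|^{p+1}\leq C_*$.
\end{lemma}

{\it Proof.\/}
Otherwise there are $u_k,g_k,R_k,D^k$ which satisfy the assumptions with $\delta_*=1/k$,
while $\iint_{Q_2}|u_k|^{p+1}\to\infty$.
For large $k$, let $r_k$ be the largest $r\in[2,R_k]$ such that $\av{|u_k|^{p+1}}r=1$. Then
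$$ \iint_{Q_2}|u_k|^{p+1}\leq|Q_{r_k}|\leq|Q_{R_k}|/k, $$
so $r_k\to\infty$ and $\rho_k:=R_k/r_k\to\infty$.
The functions $U_k(y,s):=u_k(r_ky,r_k^2s)$ satisfy the assumptions of
Lemma~\ref{lem-PME} with $\eps_k=1/r_k$ and $A=1$.
Let $U$ and $c$ be given by that lemma. Then
$$ \|U\|_\infty^{p+1}=|c|^{p+1}=\lim_{\rho\to\infty}\av{|U|^{p+1}}\rho\leq1=\av{|U|^{p+1}}1. $$
Hence $|U|=1$ a.e.\ in $Q_1$. A Sobolev function with values $\pm1$ has zero gradient,
so $\nabla\varphi(U)=0$ in $Q_1$. By \eqref{PME}, $U$ equals a constant $c'=\pm1$ in $Q_1$.

It follows that $\av{\Phi(u_k-c')}{r_k}\to0$.
Since $r_k/\lambda(D^k)\to0$, we may apply Lemma~\ref{lem-const} with $R=r_k$ and $r=1/\delta_0>2$.
It shows that $\iint_{Q_2}|u_k|^{p+1}$ is bounded, a contradiction.
\qed

\medskip
The last lemma is the counterpart of the argument in \cite{Q1}.

\begin{lemma}\label{lem-zero}
Assume $(n-4)p<n$. Let $\delta_k\to0$, $g_k\in\G_{\delta_k}$, $R_k\to\infty$ and
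$R_k\leq\lambda(D^k)$. Let $u_k$ solve $(P_{1,g_k})$ in $D^k\times[-R_k^2,0]$. If
$$ \sup_k\|u_k\|_\infty<\infty\qquad\hbox{and}\qquad \av{|u_k|^{p+1}}{R_k}\to0, $$
then $u_k(0,0)\to0$.
\end{lemma}

{\it Proof.\/}
By \eqref{semi} and \eqref{Duh}, the functions $u_k$ are uniformly H\"older continuous
for $t\geq1-R_k^2$. So every subsequence has a further subsequence such that
$D^k\to D^\infty$ and H\"older extensions of $u_k$ converge locally uniformly.
Let $u$ be the limit on $\overline{D^\infty}\times(-\infty,0]$.
It suffices to prove $u\equiv0$.

Fix $\rho\geq1$ and set
$$ v_k(y,s):=\rho^{2\beta}u_k(\rho y,\rho^4s). $$
Then $v_k$ solves $(P_{1,\tilde g_k})$ in $D^k/\rho$, where
$\tilde g_k(s)=\rho^{2\beta p}g_k(\rho^{-2\beta}s)$ belongs to $\G_{\rho^2\delta_k}$. Also
$$ \av{|v_k|^{p+1}}{R_k/\rho^2}\leq C(\rho)\av{|u_k|^{p+1}}{R_k}\to0. $$
For large $k$, Lemma~\ref{lem-descent} gives $\iint_{Q_2}|v_k|^{p+1}\leq C_*$.
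Hence $v_k$ satisfies the estimate of Lemma~\ref{lem-energy}
with a constant independent of $\rho$.

In particular, $\nabla u_k$, $\mu_k$ and $\nabla\mu_k$ are bounded in $L^2$ on bounded sets,
and we can pass to the limit in the weak formulation.
After reflection, $u$ is a bounded solution of \eqref{CHp} in $\R^n\times(-\infty,0]$.
Set $\mu:=-\Delta u+\varphi(u)$ and $\alpha:=2+4\beta-n$.
Scaling back the estimate for $v_k$ and letting $k\to\infty$, we get
\begin{equation}\label{Morrey}
 \sup_{-\rho^4\leq t\leq0}\int_{B_\rho}|u|^{p+1}
 +\int_{-\rho^4}^0\int_{B_\rho}|\nabla\mu|^2\leq C\rho^{-\alpha}
 \qquad\hbox{for all }\rho\geq1.
\end{equation}
Using \eqref{Morrey} with the radii $j\rho$, $j=1,2,\dots$, we also have
\begin{equation}\label{Morrey2}
 \int_{-\rho^4}^0\int_{\R^n}|\nabla\mu|^2\eta_\rho
 \leq C\sum_{j\geq1}e^{1-j}(j\rho)^{-\alpha}\leq C\rho^{-\alpha}.
\end{equation}

We now show that $u$ does not depend on $t$. Fix $\tau>0$ and set
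$$ w(t):=\frac{u(t)-u(t-\tau)}\tau,\qquad W(t):=\frac1\tau\int_{t-\tau}^t\mu(s)\,ds. $$
Then $\Delta W=w$ and $W_t=-\Delta w+aw$, where $a$ is a difference quotient of $\varphi$.
Since $\varphi$ is increasing and $u$ is bounded, $0\leq a\leq C$.
Write $\eta=\eta_\rho$ and $Y(t):=\int|\nabla W|^2\eta$. Then
$$ \begin{aligned}
 \tfrac12Y'&=-\int W_t\,(w\eta+\nabla W\cdot\nabla\eta)\\
 &=-\int\nabla w\cdot\nabla(w\eta+\nabla W\cdot\nabla\eta)-\int aw^2\eta-\int aw\nabla W\cdot\nabla\eta\\
 &\leq-\tfrac12\int|\nabla w|^2\eta+C\rho^{-2}\int\bigl(w^2+|\nabla^2W|^2+|\nabla W|^2\bigr)\eta.
\end{aligned} $$
Estimate \eqref{H2} with $\zeta=\sqrt\eta$ and the identity
$\int w^2\eta=-\int\nabla W\cdot\nabla(w\eta)$ imply
$$ \int\bigl(w^2+|\nabla^2W|^2\bigr)\eta\leq C\int\bigl(|\nabla w|^2+|\nabla W|^2\bigr)\eta. $$
Hence $Y'\leq C\rho^{-2}Y$ if $\rho$ is large.
For fixed $t\leq0$ and large $\rho$, the inequalities of Gronwall and Jensen
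and \eqref{Morrey2} give
$$ Y(t)\leq C\rho^{-2}\int_{t-\rho^2}^tY(s)\,ds
 \leq C\rho^{-2}\int_{-\rho^4}^0\int|\nabla\mu|^2\eta\leq C\rho^{-2-\alpha}. $$
The assumption $(n-4)p<n$ means exactly that $2+\alpha>0$.
Letting $\rho\to\infty$, we obtain $\nabla W\equiv0$ for every $\tau>0$.
So $\nabla\mu\equiv0$ and $u_t\equiv0$.

Thus $u=u(x)$ is a bounded solution of $-\Delta u+\varphi(u)=\mu_0$ in $\R^n$,
where $\mu_0$ is a constant. There are points $x_j$ with $u(x_j)\to\sup u$ and
$\limsup\Delta u(x_j)\leq0$, so $\varphi(\sup u)\leq\mu_0$.
Likewise $\mu_0\leq\varphi(\inf u)$. Hence $u$ is constant.
Since $n+\alpha>0$, \eqref{Morrey} forces $u\equiv0$.
\qed

\vskip5mm
{\it Proof of Theorem~\ref{thm1}.\/}
Take $\Omega=\R^n$ and apply Lemma~\ref{lem-PME} to $U_k(y,s):=u(ky,k^2s)$, with
$\eps_k=1/k$, $g_k=\varphi$ and $\rho_k=k$.
A diagonal choice gives $c\in\R$ and $R_k\to\infty$ such that $\av{|u-c|}{R_k}\to0$.
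As $u$ is bounded,
\begin{equation}\label{toc}
 \av{\Phi(u-c)}{R_k}\to0.
\end{equation}

If $c=0$, then \eqref{toc} also holds for each translate $u(x_0+\cdot,t_0+\cdot)$,
$t_0<0$, with $R_k/2$ in place of $R_k$. Lemma~\ref{lem-zero} gives $u(x_0,t_0)=0$.

If $c\neq0$, replace $u$ by $\rho^{2\beta}u(\rho x,\rho^4t)$, where $\rho^{2\beta}|c|=1$.
After multiplying $R_k$ by a small constant, we have \eqref{toc} with $|c|=1$.
Lemma~\ref{lem-const} then shows that $\av{\Phi(u-c)}r=0$ for all $r\geq1/\delta_0$,
that is, $u\equiv c$.
\qed

\section{Proofs of Theorems~\ref{thm2} and \ref{thm3}}\label{sec3}

Replacing $f$ by $(p/\ell)(f-f(0))$ only multiplies $\eps$ and $t$ by fixed constants.
So we may assume $f(0)=0$, $\ell=p$ and $0<\eps\leq\eps_0$ for a fixed $\eps_0$.
By \eqref{f}, the function
$$ f_S(s):=S^{-p}f(Ss) $$
belongs to $\G_{\delta(S)}$, where $0<\delta(S)\to0$ as $S\to\infty$.
Let $u$ solve \eqref{CH}, $x_0\in\overline\Omega$, and set
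\begin{equation}\label{resc}
 v(y,s):=\frac1S\,u\Bigl(x_0+\frac y\lambda,\ \frac{s}{\lambda^2S^{p-1}}\Bigr),
 \qquad \lambda:=\frac{S^{(p-1)/2}}\eps.
\end{equation}
Then $v$ solves $(P_{1,f_S})$ in $D=\lambda(\Omega-x_0)$.
Note that $\lambda\to\infty$ as $S\to\infty$, uniformly in $\eps$.

\vskip5mm
{\it Proof of Theorem~\ref{thm2}.\/}
It suffices to prove \eqref{main} on the interval of existence.
If no constant $C$ works, then there are solutions $u_k$ (with parameters $\eps_k$),
points $(x_k,t_k)$ and numbers $S_k$ such that
$$ S_k\geq k\bigl(1+\|u_k(\cdot,0)\|_\infty\bigr),\qquad
 |u_k|\leq S_k\ \hbox{ for }t\leq t_k,\qquad |u_k(x_k,t_k)|\geq S_k/2. $$
Define $v_k$ and $D^k$ by \eqref{resc}, and set $g_k:=f_{S_k}$, $\delta_k:=\delta(S_k)$.
Let $T_k$ be the value of $s$ corresponding to $t_k$. Then
$$ |v_k|\leq1\ \hbox{ in }D^k\times[0,T_k],\qquad \|v_k(\cdot,0)\|_\infty\leq1/k,
 \qquad |v_k(0,T_k)|\geq1/2. $$
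We have $|g_k(v_k)|\leq C|v_k|$. So \eqref{semi}, \eqref{Duh} and the singular Gronwall
inequality give $\|v_k(\cdot,s)\|_\infty\leq Ce^{Cs}/k$ for $s\leq T_k$.
Hence $T_k\to\infty$ and, by \eqref{semi} again,
\begin{equation}\label{init}
 \|v_k(\cdot,1)\|_\infty+\|\nabla v_k(\cdot,1)\|_\infty\leq C/k.
\end{equation}

Set $H_k(\xi):=2\delta_k+\int_0^\xi g_k$. If $|\xi|\leq1$, then
$H_k(\xi)\geq\delta_k+|\xi|^{p+1}/(p+1)$ and $|g_k(\xi)|\leq|\xi|^p+2\delta_k$.
For large $k$ we therefore have
\begin{equation}\label{gH}
 |v_k|^{p+1}+g_k(v_k)^2\leq CH_k(v_k).
\end{equation}
Put $L_k:=\sqrt{T_k-1}$, $\eta:=\eta_{L_k}$, $\mu_k:=-\Delta v_k+g_k(v_k)$ and
$$ E_k(s):=\int_{D^k}\Bigl(\frac12|\nabla v_k|^2+H_k(v_k)\Bigr)\eta. $$
By \eqref{energy} and Young's inequality,
$$ E_k'\leq-\frac12\int_{D^k}|\nabla\mu_k|^2\eta
 +CL_k^{-2}\int_{D^k}\bigl(\mu_k^2+|\nabla^2v_k|^2+|\nabla v_k|^2\bigr)\eta. $$
The identity
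$\int\mu_k^2\eta=\int\nabla v_k\cdot\nabla(\mu_k\eta)+\int g_k(v_k)\mu_k\eta$,
together with \eqref{H2} and \eqref{gH}, shows that the last integral is at most
$C\int|\nabla\mu_k|^2\eta+CE_k$.
Thus $E_k'\leq CL_k^{-2}E_k$ for large $k$, and so $E_k(s)\leq CE_k(1)$ for $1\leq s\leq T_k$.

Set $R_k:=\min\{L_k,\lambda(D^k)\}$. Then $R_k\to\infty$, $\int_{D^k}\eta\leq CR_k^n$
and $\eta\geq e^{-2}$ in $B_{R_k}$. By \eqref{init} and \eqref{gH},
$$ \sup_{1\leq s\leq T_k}R_k^{-n}\int_{D^k\cap B_{R_k}}|v_k|^{p+1}
 \leq CR_k^{-n}E_k(1)\leq C(\delta_k+k^{-2})\to0. $$
Lemma~\ref{lem-zero}, applied to $v_k(\cdot,T_k+\cdot)$, now gives $v_k(0,T_k)\to0$.
This is a contradiction.
\qed

\vskip5mm
{\it Proof of Theorem~\ref{thm3}.\/}
All spatial integrals are taken over $\Omega$, or over the unit cell in the periodic case.
Let $-\Delta z=u-\bar u$, with Neumann or periodic conditions, and set $Y(t):=\int|\nabla z|^2$.
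By \eqref{f} and Young's inequality,
\begin{equation}\label{Hminus}
 \frac12Y'=-\eps^2\int|\nabla u|^2-\int f(u)(u-\bar u)
 \leq-\frac12\int|u|^{p+1}+C(1+|\bar u|)^{p+1}.
\end{equation}
Since $Y^{(p+1)/2}\leq C\int|u|^{p+1}$, comparison with the corresponding ODE yields
\begin{equation}\label{Y}
 Y(t)\leq C\bigl(1+|\bar u|+t^{-\beta}\bigr)^2.
\end{equation}

Suppose that the assertion fails. Then there are solutions $u_k$ and times $t_k>0$ with
$$ \|u_k(\cdot,t_k)\|_\infty\geq kN_k,\qquad N_k:=1+|\bar u_k|+t_k^{-\beta}. $$
Let $\tau_k$ maximize $(t-t_k/2)^\beta\|u_k(\cdot,t)\|_\infty$ over $[t_k/2,t_k]$,
and choose $x_k\in\overline\Omega$ such that
$S_k:=\|u_k(\cdot,\tau_k)\|_\infty=|u_k(x_k,\tau_k)|$.
Then $S_k\geq kN_k$ and $(\tau_k-t_k/2)S_k^{p-1}\geq k^{p-1}/2$.
For large $k$ it follows that
$$ I_k:=[\tau_k-S_k^{1-p},\tau_k]\subset[t_k/2,t_k]\qquad\hbox{and}\qquad
 |u_k|\leq2^\beta S_k\ \hbox{ for }t\in I_k. $$
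Integrating \eqref{Hminus} over $I_k$ and using \eqref{Y}, we find
\begin{equation}\label{last}
 \frac1{|I_k|}\int_{I_k}\int|u_k|^{p+1}
 \leq C\bigl(S_k^{p-1}N_k^2+N_k^{p+1}\bigr)\leq Ck^{-2}S_k^{p+1}.
\end{equation}

Define $v_k$ and $\lambda_k$ by \eqref{resc}, with $S=S_k$, $x_0=x_k$ and
$u=u_k(\cdot,\tau_k+\cdot)$. The interval $I_k$ corresponds to $-\lambda_k^2\leq s\leq0$.
There $|v_k|\leq2^\beta$, and \eqref{last} gives $\av{|v_k|^{p+1}}{\lambda_k}\to0$.
Lemma~\ref{lem-zero} with $R_k=\lambda_k$ yields $v_k(0,0)\to0$,
whereas $|v_k(0,0)|=1$.
\qed

\end{document}
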